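# Vanishing Volume Fraction Is Not Sufficient for the Mean-Field Limit of Sedimenting Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cloud of $N$ inertialess, non-rotating spheres with mutual distances of order $N^{-1/3}$ is known to follow the transport–Stokes equation if its volume fraction $\phi$ satisfies $\phi\log N\to0$. It has been expected that $\phi\to0$ is enough. We prove that this is false. For a fixed smooth initial density we construct uniformly separated configurations with $\phi\to0$ whose center of mass, at a fixed time, lags behind the macroscopic prediction by a fixed amount. A vanishing fraction of the particles assembles itself into closed chains, which jam and carry a force of order one.

## 1 Introduction

Let $N$ balls $B_i=B_R(X_i)$ settle in an unbounded Stokes fluid. We use the model of [Höf18], in which the particles have no inertia and do not rotate. With $e=-e_3$ and on the time scale of the collective motion, it reads

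$$
\begin{aligned}
&-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\quad\text{outside }\textstyle\bigcup_i\overline{B_i},\qquad u\to0\text{ at infinity},\\
&u=\dot X_i\ \text{ in }B_i,\qquad -\int_{\partial B_i}(\nabla u+\nabla u^T-pI)\,\nu=\frac eN .
\end{aligned}\tag{1.1}
$$

We write $\phi=NR^3$ and $\rho_N=N^{-1}\sum_i\delta_{X_i}$. If $NR\to\infty$, the expected limit of $\rho_N$ is the solution of

$$
\partial_t\rho+u_*\cdot\nabla\rho=0,\qquad -\Delta u_*+\nabla p=\rho e,\qquad\operatorname{div}u_*=0 .\tag{1.2}
$$

The regime without collective effects was identified in [JO04]. Höfer [Höf18] derived (1.2) for initial distances of order $N^{-1/3}$ under the condition $\phi\log N\to0$, and suggested that $\phi\to0$ should suffice. Rotations and other separation conditions were treated in [Mec19]. Einstein's viscosity correction was included in [HS21] and non-spherical particles in [Due23], in both cases for small $\phi\log N$. For given particle positions the logarithm has been removed [HW20, Höf21, GH21]. For the dynamics, the obstacle is the control of the particle distances; see the discussion in [HS21].

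The closest negative result known to us is [HMS24]. It shows that particle *orientations* need not have a mean-field description, in a regime where the spatial density has one.

### 1.1 The role of the logarithm

A particle in a velocity gradient changes this gradient at distance $d$ by a relative amount $R^3/d^3$. Each dyadic scale between $N^{-1/3}$ and $1$ can therefore contribute $\phi$. In integral norms these contributions cancel, which is why the static problem needs no logarithm. Along a curve they can add up, and then they can bring the particles near that curve into contact. A jammed curve has capacity $1/\log N$, so about $\log N$ such curves affect the whole flow.

### 1.2 Formulation of the main result

We show that all this occurs for exact solutions of (1.1). Hence the convergence theorem of [Höf18] becomes false if $\phi\log N\to0$ is replaced by $\phi\to0$. The precise statement is Theorem 2.1.

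The initial data are specially constructed, and we make no claim about random data. We give no explicit relation between $N$ and $\phi$. Freely rotating spheres are not covered, because Section 7 would have to control their spin.

### 1.3 Outline of the proof

All configurations are invariant under the rotation by $2\pi/n$ about the vertical axis, where $N\sim n^3/2$. We call an orbit of $n$ balls a *necklace*. Almost all particles belong to a regular cloud which drives the flow. Behind it, the fluid moves towards the axis. There we place about $\log n$ *devices*, each with three parts.

* The *ring* consists of $m$ staggered necklaces, initially well separated, which will merge into one closed chain.
* Two *auxiliary necklaces* pass by during the merging and straighten the chain.
* The *amplifier* consists of sparse necklaces on many scales. It produces the large strain needed for the merging.

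The chains are carried inwards until their gaps close. A compressed chain is unstable, and we select initial data for which no chain buckles by a degree argument. The rings then stand still against the radial flow, and the energy identity converts this into a lag of the cloud.

Several tools are borrowed. The projection form of the method of reflections is taken from [Höf18]. The use of tangential regularity goes back to [Che93], and the accumulation of strain over many scales is familiar from the Euler equations [BL15]. The test functions in the gaps follow [HT09], and the selection of an unstable trajectory is a form of Ważewski's principle [Waż47]. That thin fibers of critical capacity change a homogenized equation is classical for prescribed geometries [BB98].

### 1.4 Organization of the paper

Section 2 states the theorem, and Section 3 collects estimates for (1.1). Sections 4–7 treat the cloud, the merging, the amplifier and the compressed ring separately. They are coupled in Section 8, and the proof is completed in Section 9.

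## 2 The initial configurations and the main theorem

Let $d_{\min}$ be the smallest distance between two centers at time zero.

**Theorem 2.1.** *There are a probability density $\rho_0\in C_c^\infty(\mathbb R^3)$, constants $T,c_0,c_1>0$ and positive numbers $\phi_m\to0$ with the following property. For every $m$ there is a sequence of initial configurations in a fixed ball with*

$$N\to\infty,\qquad NR^3\to\phi_m,\qquad Nd_{\min}^3\ge c_0,\qquad\rho_N(0)\rightharpoonup\rho_0,$$

*such that the solutions of (1.1) exist without collisions and satisfy*

$$\liminf_{N\to\infty}\int x_3\,d\rho_N(T)\ \ge\ \int x_3\,\rho(T,x)\,dx+c_1 .\tag{2.1}$$

*Here $\rho$ solves (1.2) with datum $\rho_0$. If $O(N^{1/2})$ suitable particles are deleted from these configurations, then instead $\limsup_N\sup_{t\le T}W_1(\rho_N(t),\rho(t))\le C\phi_m$.*

**Corollary 2.2.** *There is a sequence of configurations with $Nd_{\min}^3\ge c_0$, $\phi\to0$, $NR\to\infty$ and $\rho_N(0)\rightharpoonup\rho_0$ for which $\rho_N(T)$ does not converge weakly to $\rho(T)$.*

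This follows by taking a diagonal sequence, since all particles in our construction stay in a fixed ball up to time $T$. The convergence of the initial data is also the one required in [Höf18]: weak convergence to $\rho_0$ with bounded supports implies uniform convergence of the averages over cubes that shrink sufficiently slowly.

**Notation.** We use cylindrical coordinates $(r,\varphi,z)$ and the frame $(e_r,e_z,e_\varphi)$. The position of a necklace is the point $x=(r,z)$. The parameters are chosen in the order

$$K_*,\delta;\qquad\rho_0,T_1,r_*;\qquad T_2,\kappa;\qquad m;\qquad h_0;\qquad t_1;\qquad\beta;\qquad\eta;\qquad n .$$

Here $K_*,m,n$ are large and $\delta,T_2,\kappa,h_0,t_1,\beta,\eta$ are small, each depending on its predecessors. We set

$$T=T_1+T_2,\qquad R=\frac{\pi r_*}{mn}.$$

Constants $c,C$ may depend on the macroscopic solution, but not on $T_2$, $\kappa$ or later parameters. Constants $C_m$ and $O_m$ may also depend on $m$, and $C_1$ may also depend on $t_1$ and $\beta$. We write $(\cdot,\cdot)$ for the $L^2$ product.

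## 3 Estimates for the microscopic velocity

### 3.1 Reflections

Let $u_i^0$ be the Stokes field of the force $e/N$ spread uniformly over $\partial B_i$, and let $u^0=\sum_iu_i^0$. We recall some facts from [Höf18, Sections 4–5].

The field $u$ is the $\dot H^1$-orthogonal projection of $u^0$ onto the divergence-free fields that are constant in each ball. Thus $u=u^0+\sum_iv_i$, where $v_i$ is generated by a force distribution in $\overline{B_i}$ with total force zero. For a set $\mathcal G$ of particles, put $v_{\mathcal G}=\sum_{i\in\mathcal G}v_i$ and call $w=u-v_{\mathcal G}$ its *incoming field*. Then $v_{\mathcal G}$ is the divergence-free field of least Dirichlet energy for which $w+v_{\mathcal G}$ is constant in each ball of $\mathcal G$.

For a single ball with incoming field $w_i$, the velocity $\dot X_i$ is the mean $(w_i)_i$ over $\partial B_i$. With $g_i=\|\nabla w_i\|_{L^\infty(B_i)}$ one has $|v_i|\le CRg_i$. Taylor expansion of the Oseen tensor gives

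$$
v_i(X_i+z)=R^3\mathcal S(z)A_i+O(R^4|z|^{-3}g_i),\qquad
\mathcal S(z)A=-\frac52\frac{(z\cdot Az)z}{|z|^5}-\frac{(A-A^T)z}{2|z|^3}.\tag{3.1}
$$

Here $A_i$ is a bounded linear function of $y_i=\nabla w_i(X_i+R\,\cdot)\in L^\infty(B_1(0))$, and $A_i=y_i$ if $y_i$ is constant. For a group with incoming field $w$ we therefore have

$$
y_i=\nabla w(X_i+R\,\cdot)+\sum_{j\ne i}\mathsf T(X_i-X_j)y_j,\qquad
\dot X_i=(w)_i+\sum_{j\ne i}\mathsf U(X_i-X_j)y_j,\tag{3.2}
$$

with $|\mathsf T(z)|\le CR^3|z|^{-3}$ and $|\mathsf U(z)|\le CR^3|z|^{-2}$. Like the Oseen tensor, these kernels extend holomorphically, with the same bounds, to $\{|\operatorname{Im}z|<c|\operatorname{Re}z|,\ |z|>CR\}$.

Consider an infinite row in the field $w=Ax$. Put $\Delta_j=(X_{j+1}-X_j)/\ell$, and assume that $\Delta_j\cdot e_3\ge\frac13$ and that $\epsilon=(R/\ell)^3$ is small. The Neumann series for (3.2) and Cauchy's estimates give

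$$\dot X_i=AX_i+\epsilon\ell\,\mathcal V_i(\Delta)A,\tag{3.3}$$

where $\mathcal V_i$ and each of its derivatives with respect to $\Delta\in\ell^\infty$ are bounded by absolute constants. By inversion symmetry, $\mathcal V_i=0$ if all $\Delta_j$ are equal.

### 3.2 Necklaces

All necklaces below have radius comparable to one, so their spacing is at least $cmR$.

**Lemma 3.1.** *Let $\mathcal G$ consist of at most $J$ necklaces within distance $J/n$ of each other. Assume that all gaps are at least $R/J$, or that there are at most two necklaces. Let $g$ be the Lipschitz constant of the incoming field near $\mathcal G$. Then $|v_{\mathcal G}|\le C_{J,m}g/n$ in the balls, and at distance $\varrho\ge1/n$ from $\mathcal G$*

$$|\nabla^kv_{\mathcal G}|\le C_{J,m,k}\,nR^3g\,\varrho^{-1-k}.$$

*For a single necklace the last constant is independent of $m$.*

**Proof.** Near each ball, cut off a vector potential of $w(X_i)-w$. In the case of two necklaces, treat two nearby balls as one body. This competitor has energy at most $CR^3g^2$ per period, and hence so has $v_{\mathcal G}$.

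The force distribution of each body has total force zero. By the same cutoff, it acts on a divergence-free field $\psi$ with bound $CR^3g\|\nabla\psi\|_\infty$. Apply this to the Oseen tensor and sum along the necklaces. The bound in the balls follows from Poincaré's inequality in one period. For a single necklace one can use (3.2) directly. ∎

The *periodic problem* is the analogous minimization for a configuration that is periodic in the direction $e_3$. The incoming field satisfies $w(x+\Pi e_3)=w(x)+\dot\Pi e_3$, where $\Pi$ is the period, and $v$ is periodic with least energy per period. This determines the relative velocities. For well separated balls they are given by (3.2). For positive gaps they are locally Lipschitz in the positions, by the change of variables in [Höf18, Section 3].

**Lemma 3.2.** *In Lemma 3.1, let the gaps be at least $R/J$, let $g$ be bounded and let $n\to\infty$. Rescale by a factor of order $n$ about one center. Suppose that the configurations converge, and that the incoming fields converge locally uniformly up to constants. Then the rescaled relative velocities converge to those of the periodic problem.*

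**Proof.** The rescaled energy per period is bounded. A subsequence of the fields $v_{\mathcal G}$ converges weakly in $H^1_{\rm loc}$ to a periodic field that satisfies the constraint. A periodic test field with bounded transversal support can be transplanted to the curved tube by the Piola transform and an $o(1)$ correction near the balls. Such fields are dense modulo constants, so the limit is the minimizer. ∎

By compactness, this convergence is uniform over the configurations and fields in question.

### 3.3 Lubrication

In this subsection $R=1$. Take two balls with gap $h\le10^{-2}$, centered on the third axis symmetrically about the origin. Put $q=\log(1/h)$ and $Z=\{|x'|,|x_3|<\frac1{10}\}$.

**Lemma 3.3.** *For $V\in\mathbb R^3$ there is a divergence-free Lipschitz field $\psi_V$ in $Z$, linear in $V$ and equal to $\pm V/2$ in the two balls, such that*

$$\int_Z|\nabla\psi_V|^2=bV_3^2+b'|V'|^2,\qquad b=\frac{3\pi}{2h}+O(q),\qquad b'=\pi q+O(1).$$

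*Moreover $\|\nabla\psi_V\|_{L^1}\le C|V|$, and every divergence-free $v$ that vanishes in both balls satisfies*

$$\Big|\int_Z\nabla\psi_V:\nabla v\Big|\le C|V|\,\|\nabla v\|_{L^2(Z)}.\tag{3.4}$$

**Proof.** Let $s=|x'|$. The gap is $|x_3|<H(s)=h/2+1-\sqrt{1-s^2}$, and $H\asymp h+s^2$.

For $V=2\mathsf t\perp e_3$, take $\psi=\operatorname{curl}\big(\frac{x_3^2+H^2}{2H}\,\mathsf t\times e_3\big)$ in the gap. Then $\partial_3\psi'=\mathsf t/H$, and all other derivatives are $O(H^{-1/2})$, hence bounded in $L^2$. The main term is orthogonal to $\partial_3v'$.

For $V=2e_3$, take $\psi=\operatorname{curl}\big(\frac14(3\xi-\xi^3)\,e_3\times x\big)$ with $\xi=x_3/H$. Then $\partial_3\psi'=3x_3x'/(2H^3)$. Its pairing with $\partial_3v'$ is $-\int 3x'\cdot v'/(2H^3)$. This vanishes, because $v$ has no flux through the cylinders $s=\mathrm{const}$. Next, $\nabla'\psi_3=O(H^{-1/2})$. Finally, $\nabla'\psi'$ and $\partial_3\psi_3$ are $O(H^{-1})$, with horizontal derivatives $O(H^{-3/2})$. Use $\partial_3v_3=-\operatorname{div}'v'$ and integrate by parts horizontally. These terms then contribute at most $C\|H^{-1/2}\|_{L^2}\|v/H\|_{L^2}$ plus a trace term on $s=\frac1{10}$, and both are bounded by $C\|\nabla v\|_{L^2}$.

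The remaining assertions follow by integrating the stated expressions. ∎

For particle velocities $V=(V_i)$, we use $\frac12(V_i+V_j)+\psi_{V_j-V_i}$ near each close contact. We glue these fields to the constants $V_i$ away from the contacts, where the geometry is uniformly regular. The resulting divergence-free extension is denoted by $\mathcal EV$.

**Proposition 3.4.** *Solutions of (1.1) are global, have no collisions and depend continuously on their initial data.*

**Proof** (compare [HiS23] for particles with inertia). Well-posedness up to the first collision, with bounded velocities, is proved in [Höf18, Section 3]. By (3.4), the least energy of an extension of $V$ is the sum of the contact energies of Lemma 3.3, up to $O(|V|^2)$. Test the force balance with the dilation $V_i'=X_i$. This shows that $\sum b(h_{ij})(2+h_{ij})\dot h_{ij}$, summed over close contacts, is bounded on bounded time intervals. Hence $\sum\log(1/h_{ij})$ stays finite. ∎

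## 4 The cloud

### 4.1 The macroscopic flow

Let $\Xi:[0,1]\times\mathbb T^2\to\mathbb R^3$ be a smooth embedding obtained by revolving a planar annulus about the axis, the last variable being $\varphi/2\pi$. We take $\rho_0=\Xi_\#(2\chi)$, where $\chi\in C_c^\infty(0,1)$ depends on the first variable, $0\le\chi\le1$ and $\int\chi=\frac12$. Let $\Psi_t$ be the flow of $u_*$. It is of class $C^2$, since $\rho(t)$ is Lipschitz.

**Lemma 4.1.** *Given $K_*$ and $\delta$, one can choose $\Xi,\chi$, numbers $T_1,r_*>0$ and a short vertical segment $\Sigma\subset\{r=r_*\}$ with the following property. The trajectories that lie on $\Sigma$ at time $T_1$ start outside the range of $\Xi$, at radii larger than $K_*r_*$. Along them,*

$$\nabla u_*=\alpha(t)\big(\operatorname{diag}(-\tfrac12,1,-\tfrac12)+O(\delta)\big),\qquad\alpha>0\ \text{ on }[0,T_1].$$

**Proof.** The uniform probability density on the unit ball translates rigidly; this is the Hadamard–Rybczynski solution. In its frame, the velocity on the axis behind the ball is

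$$w(z)=\frac1{5\pi}-\frac1{4\pi}\Big(\frac1z-\frac1{5z^3}\Big),\qquad z\ge1 .$$

Thus $w(1)=0$ and $w'>0$. Along the axis, transversal distances contract by the factor $(w(z(t))/w(z(0)))^{1/2}$. It exceeds $2K_*$ at some time $T_1$ if $z(0)$ is close to $1$.

Choose $\Xi$ with constant Jacobian so that it fills almost all of the ball, and choose $\chi$ close to $\frac12$ in $L^1$. Solutions of (1.2) with uniformly bounded densities satisfy $W_1(\rho(t),\tilde\rho(t))\le e^{Ct}W_1(\rho(0),\tilde\rho(0))$ [MS22, Theorem 2.2]. For such densities, convergence in $W_1$ implies convergence of the velocities in $C^1$. So the trajectory on the axis persists for $\rho_0$. Take $\Sigma$ close to its endpoint. ∎

The last diagonal entry of $\nabla u_*$ is $\dot r/r$, so $r$ decreases along these trajectories. We fix a neighborhood $\mathcal U(t)$ of them that has positive distance from the axis and from $\Psi_t(\operatorname{range}\Xi)$.

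### 4.2 Regularity of the cloud at fixed volume fraction

Let $I=\{1,\dots,n\}\times(\mathbb Z/n\mathbb Z)^2$, with distances divided by $n$. The first index labels a *layer*. Choose $\chi_k\in\{0,1\}$ with $|\sum_{k\le l}\chi_k-n\int_0^{l/n}\chi|\le1$ for all $l$. The cloud consists of the balls at $\Xi(i/n)$ in the layers with $\chi_k=1$. We let the empty sites move by (3.2) too, with the same single-sphere settling velocity, but without acting on the fluid.

We shall add $O(n^{3/2})$ further particles. We normalize the force in (1.1) by the number of cloud particles, which only changes time by a factor $1+o(1)$. Note that $\phi\to\phi_m:=\frac12(\pi r_*/m)^3$.

Write $X_i=\Psi_t(\Xi(i/n))+Y_i$. For a function on $I$, let $|f|_*$ be its supremum norm plus its Hölder seminorm of order $\frac12$ *within the layers*. Put $\|Y\|=|Y|_*+|\nabla_nY|_*$, where $\nabla_n$ comprises the difference quotients in all three directions.

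**Lemma 4.2.** *For complex $Y$ with $\|Y\|\le c$, the operator*

$$f\mapsto n^{-3}\sum_{j\ne i}\chi_j\nabla\mathcal S(X_i-X_j)f_j$$

*is bounded for $|\cdot|_*$, uniformly in $n$ and $t\le T$.*

**Proof.** Let $|f|_*\le1$ and $K=\nabla\mathcal S$. Shifting $i$ and $j$ by the same tangential vector $\mathsf h$ changes $X_i-X_j$ by $O(|i-j||\mathsf h|^{1/2})$. Hence any part of the sum that converges absolutely, uniformly in $n$, is a bounded operator. This covers the layer of $i$ and the layers at distance $\ell\ge c$.

The integral of $K$ over a plane not containing the origin vanishes. This is clear for tangential derivatives. For the normal derivative, note that the principal value integral of $\mathcal S$ over the plane is homogeneous of degree zero in the distance of the plane. The identity extends analytically to nearby complex planes.

Fix a layer at distance $\ell$. Let $j$ be its site with the same tangential index as $i$, and let $D$ be the tangential difference quotient of $X$ at $j$. Put

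$$L(z,D)=n^{-2}\sum_{p\in n^{-1}\mathbb Z^2}K(z-Dp).$$

Comparison with the vanishing integral gives $|L|+\ell|\nabla_zL|+|\nabla_DL|\le Cn^{-1}\ell^{-2}$. Since $X_{j+p}-X_j=Dp+O(|p|^{3/2})$, the sum $n^{-2}\sum_pK(x-X_{j+p})f_{j+p}$ equals, for $|x-X_i|\le c\ell$,

$$L(x-X_j,D)f_j+\mathcal R(x),\qquad|\mathcal R|+\ell|\nabla\mathcal R|\le C\ell^{-1/2}.$$

Summation over the layers with weight $1/n$ proves the supremum bound.

Now compare the values at $i$ and $i+\mathsf h$. If $\ell\le C|\mathsf h|$, use the base points $j$ and $j+\mathsf h$ respectively. The remainders sum to $O(|\mathsf h|^{1/2})$, and the terms $Lf$ differ by $O(|\mathsf h|^{1/2}n^{-1}\ell^{-2})$. If $\ell>C|\mathsf h|$, use the base point $j$ for both. The remainders differ by $O(|\mathsf h|\ell^{-3/2})$. The terms $Lf$ obey the same bound as before, because $L$ is invariant under $z\mapsto z-D\mathsf h$ and $|X_{i+\mathsf h}-X_i-D\mathsf h|\le C\ell|\mathsf h|^{1/2}$. Summation gives $C|\mathsf h|^{1/2}$. ∎

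Let $\mathsf w(t)$ be the $C^3$ norm, near $\Psi_t(\operatorname{range}\Xi)$, of the field generated by all additional particles. Let $u_c$ be the field generated by the cloud, and let $\bar u_c$ be this field in the absence of additional particles.

**Proposition 4.3.** *If $\phi$ and $\sup\mathsf w$ are smaller than some $c>0$, then for $t\le T$*

$$\|Y(t)\|\le C\phi+C\int_0^t\mathsf w+o(1),\tag{4.1}$$

$$\|\bar u_c-u_*\|_{C^2(\mathcal U(t))}\le C\phi+o(1),\qquad\|u_c-\bar u_c\|_{C^2(\mathcal U(t))}\le C\sup_{[0,t]}\mathsf w .\tag{4.2}$$

**Proof.** The kernel $\mathsf T$ and the difference quotients of $\mathsf U$ consist of $R^3\nabla\mathcal S$, multiplied by factors bounded in $|\cdot|_*$, and of a remainder $O(R^3n^{-1}|z|^{-4})$. By Lemma 4.2 and absolute summability of the remainder, they define operators of norm at most $C\phi$. The gradients of the fields $u_j^0$ are absolutely summable. Solving (3.2) by a Neumann series gives

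$$\dot Y=\mathcal F_t(Y)+O(\mathsf w)$$

in the norm $\|\cdot\|$. The map $\mathcal F_t$ is bounded and holomorphic on a fixed ball, hence Lipschitz on a smaller one.

At $Y=0$ the reflections contribute $O(\phi)$. The rest is the difference between $u_*$ and a Riemann sum for it. It tends to zero uniformly, together with its difference quotients, and both have bounded tangential Lipschitz constants. By interpolation, $\|\mathcal F_t(0)\|\le C\phi+o(1)$.

Gronwall's inequality gives (4.1), and bounds the distance to the solution with $\mathsf w=0$ by $C\int\mathsf w$. This implies (4.2), since all kernels are smooth on $\mathcal U(t)$. ∎

The cloud alone is mirror symmetric. Hence, in $C^1(\mathcal U(t))$, the field $\bar u_c$ is within $C/n$ of its azimuthal average, and this average has no swirl.

## 5 Merging of separated particles into a chain

For a chain we denote the bond vectors by $d_j=(X_{j+1}-X_j)/R$.

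**Proposition 5.1.** *There is $K_*$ such that the following holds for $K$ in any compact subset of $[K_*,\infty)$ and all large $m$. Consider the periodic problem with period $1$, radius $R=1/(Km)$ and incoming field $\operatorname{diag}(-1,1,0)x$. There are $L\ge1$ and solutions on $[0,L]$ with $m+2$ balls per period, depending continuously on $K$ and on*

$$\mathbf p=(\mathbf p_2,\dots,\mathbf p_m),\qquad\mathbf p_j\in\mathbb R^3,\quad|\mathbf p_j|\le2m^{-17/2},$$

*with these properties.*

1. *At time $0$, all distances between centers are at least $1$.*
2. *At time $L$, $m$ of the balls form a chain with $d_j-d_1=\mathbf p_j$.*
3. *At time $L$, the offsets of the two other balls from the chain and from each other lie in the cone $|x_1|\le|x_2|/4$. They satisfy $|x_2|\ge2m^3$ and $|x_2|\ge2$, respectively.*

**Proof.** We reverse time, so that the incoming field is $Ex$ with $E=\operatorname{diag}(1,-1,0)$, and show that the chain falls apart completely. Put

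$$\ell=1/m,\qquad\epsilon=K^{-3},\qquad\Lambda=\log m,\qquad\tau_0=-3\Lambda,\qquad\tau_1=\tfrac32\Lambda.$$

For a large absolute constant $B$, let

$$\xi(\tau)=e^{\tau E}(B,B,0),\qquad\zeta(\tau)=\Lambda R\,e^{\tau E}(2,1,0).$$

At time $\tau_0$ we place the auxiliary balls $X^\pm$ at $\xi\pm\zeta/2$, which gives assertion 3. We place the chain at the points $se_3$, $s\in s_0+\ell\mathbb Z$. Letting $s_0$ vary, we write the later chain positions as $se_3+Y(\tau,s)$. The function $Y$ is $1$-periodic in $s$, and $Y_1$ is even by reflection symmetry.

*Step 1: the interval $[\tau_0,\tau_1]$.* We allow $|\operatorname{Im}s|\le2$. We work as long as $|Y|\le m^{-5/4}$ and $|e^{-\tau E}(X^\pm-\xi\mp\zeta/2)|\le R$, so that (3.2) converges and is holomorphic.

An isolated regular row moves passively. Hence

$$|\dot X^\pm-EX^\pm|\le CR^3\big(me^{-|\tau|}+|\zeta|^{-2}+|\zeta|^{-1}\big).$$

The integral of the right side against $e^{|\tau|}$ is $o(R)$, which improves the second bound. The incoming gradient at $X^\pm$ is

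$$E+\Lambda^{-3}\big(M(\tau)+o(1)e^{-|\tau|}\big)+O(m^{-2}),\qquad M(\tau)=\nabla(\mathcal SE)(2e^\tau,e^{-\tau},0).$$

With $z_k=(s+k)e_3-\xi$, the chain therefore satisfies $\partial_\tau Y=EY+\mathcal V+\mathcal K$, where $\mathcal V$ is the last term in (3.3) and

$$|\mathcal V|\le C\epsilon\sup|Y(\cdot+\ell)-Y|,$$

$$\mathcal K=2R^3\sum_k\mathcal S(z_k)(E+\Lambda^{-3}M)+R^3e^{-|\tau|}\big(o(\Lambda^{-3})e^{-|\tau|}+O(1/m)\big).$$

The error $O(1/m)$ covers the higher multipoles, the displacements of the balls and the reflections of the auxiliary fields by the chain. Gronwall's inequality gives $|Y|\le CR^3e^\tau m^{C\epsilon}$, which improves the first bound. By Cauchy's estimate, $|\mathcal V|\le CR^3e^\tau m^{C\epsilon-1}$ for $|\operatorname{Im}s|\le1$.

The leading term of $\mathcal K$ has no net effect, because

$$e^{-\tau}(\mathcal S(z_k)E)_1=-\tfrac56B\,\partial_\tau|z_k|^{-3}.$$

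This is why two auxiliary balls are used. Duhamel's formula yields, for $|\operatorname{Im}s|\le1$,

$$Y(\tau_1,s)=2R^3\Lambda^{-3}e^{\tau_1}\big(G(s)e_1+o(1)\big),\qquad G(s)=\int_{\mathbb R}e^{-\tau}\sum_k(\mathcal S(z_k)M)_1\,d\tau .$$

To evaluate $G$, write

$$\mathcal S(z)M=-\tfrac56\,z\,M:\nabla^2|z|^{-1}+M^{\rm skew}\nabla|z|^{-1}.$$

The nonconstant Fourier modes of $\sum_k|z_k|^{-1}$ are $4K_0(2\pi j|\xi|)\cos2\pi js$, where $K_0$ is the modified Bessel function, and $|\xi|=B\sqrt{2\cosh2\tau}$. As $B\to\infty$, Laplace's method shows that $G'$ is dominated by $j=1$, by $\tau$ near $0$, and by the first term, which carries an additional factor $B$. Its coefficient is a nonzero multiple of

$$\hat\xi\cdot M(0)\hat\xi-M_{33}(0)=\tfrac{21}4\,5^{-3/2},\qquad\hat\xi=(1,1,0)/\sqrt2 .$$

Thus, with $\mathsf A(\tau)=c_BR^3\Lambda^{-3}e^\tau$ and some $c_B>0$, we have at $\tau=\tau_1$

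$$\partial_s^2Y=\pm\mathsf A\,\big(\cos(2\pi s)\,e_1+\text{small}\big),\qquad|\partial_s^3Y|\le C\mathsf A.\tag{5.1}$$

*Step 2: the nonlinear stage.* Define $\tau_2$ by $\mathsf A(\tau_2)=m$, so that $e^{\tau_2}=m^{4+o(1)}$. We first evolve the chain on $[\tau_1,\tau_2]$ without the auxiliary balls. Let $N_k=\sup_s|\partial_s^kY|$. As long as $|\partial_sY_3|\le\frac12$, the chain rule in (3.3) gives

$$|\partial_s\mathcal V|\le C\epsilon\ell N_2,\quad|\partial_s^2\mathcal V|\le C\epsilon\ell(N_3+N_2^2),\quad|\partial_s^3\mathcal V|\le C\epsilon(N_3+\ell N_2N_3+\ell N_2^3).$$

As long as also $N_2\le2\mathsf A$, it follows that $N_3\le C(m^{C\epsilon}\mathsf A+\ell\mathsf A^3)$. Hence the error in the first formula of (5.1), and likewise $\partial_sY_3$, grow by at most

$$C\epsilon\int_{\tau_1}^{\tau_2}\big(\ell m^{C\epsilon}+\ell\mathsf A+\ell^2\mathsf A^2\big)\,d\tau\le C\epsilon .$$

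So that formula holds up to $\tau_2$. Since $Y_1$ is even and periodic, it is then strictly monotone on $[0,\frac12]$, with $|\partial_sY_1|\ge cm\operatorname{dist}(s,\frac12\mathbb Z)$.

Choose $s_0=\ell/4$. Modulo $1$ and reflection, the $m$ labels are distinct odd multiples of $\ell/4$ in $[0,\frac12]$. Therefore the first coordinates of the $m$ balls at time $\tau_2$ differ pairwise by at least $cm\ell^2=c\ell$.

*Step 3: perturbations and separation.* The dynamics has Lipschitz constant $1+C\epsilon$ in the supremum norm. Restoring the auxiliary balls on $[\tau_1,\tau_2]$ adds a velocity $O(R^3e^{-\tau})$, and changes the positions at $\tau_2$ by at most $m^{-2+C\epsilon}$. Imposing $d_j-d_1=\mathbf p_j$ at time $\tau_0$ changes them by at most $m^{-17/2}m^{7+C\epsilon}$. Both changes are $o(\ell)$.

As long as the first coordinates of the $m+2$ rows differ by $c\ell/2$, we have $|\dot X_i-EX_i|\le C\epsilon\ell$. For small $\epsilon$ these differences thus grow exponentially after $\tau_2$, and they exceed $1$ in finite time. ∎

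## 6 Amplification of the strain

Identify a meridional offset with $\zeta=\Delta z+i\Delta r$. Write the traceless meridional part of a velocity gradient as $\zeta\mapsto i\Omega\zeta+E\bar\zeta$, with $E=\sigma+i\varsigma$.

By (3.2), the dipole strength of a regular row is a linear function of its incoming gradient. This function respects the symmetries of the row, and for a necklace it is $O(m^{-3})$-close to the identity. Integrating $\mathcal S$ along a line shows that a necklace of radius $r$ generates, for $1/n\ll|\zeta|\ll1$ and to leading order, the meridional field

$$-\frac{5nR^3}{3\pi r}\Big[\frac{\mathsf c_1}2\Big(\frac E\zeta+\frac{\bar E\zeta}{\bar\zeta^2}\Big)+\mathsf c_2\frac{i\Omega}{\bar\zeta}\Big].\tag{6.1}$$

Here $\mathsf c_1=1+O(m^{-3})$ and $\mathsf c_2=\frac35+O(m^{-3})$ depend continuously on $r$. The strain $\operatorname{diag}(1,1,-2)$ integrates to zero. The off-diagonal entries with an azimuthal index generate only an azimuthal field.

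Place such necklaces on many scales, at rescaled offsets $\xi$, and let $s$ measure the accumulated strength of the outer scales. Differentiating (6.1) leads to the system

$$\partial_sE=\mathsf c_1\frac{\bar E\xi}{\bar\xi^3}+\mathsf c_2\frac{i\Omega}{\bar\xi^2},\qquad\partial_s\Omega=\mathsf c_1\operatorname{Im}\frac E{\xi^2},\qquad\partial_t\xi=i\Omega\xi+E\bar\xi,\qquad\xi(s,0)=1 .\tag{6.2}$$

It is derived from the particle system in Section 8. Put $\tau(s,t)=\int_0^t\sigma$ and $y=|(\varsigma,\Omega)|/\sigma$.

**Lemma 6.1.** *Let the data at $s=0$ be continuous on $[0,T_1]$, with $c\le\sigma\le C$ and $y=O(\delta)$. Then (6.2) has a solution for all $s\ge0$, with $\partial_s\sigma\ge0$ and $y=O(\delta)$, where the implicit constant is absolute. For small $t_1$ there is $S\le C(L+\log(1/t_1))$ with $\tau(S,t_1)=L$, and*

$$y(S,\cdot)\le Ct_1^{\,c}\quad\text{on }[0,t_1].$$

*For fixed $t_2>0$ we have $\sigma(S,\cdot)\le C(t_2)$ on $[t_2,T_1]$, and $\tau(S,t_2)\to\infty$ as $t_1\to0$.*

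**Proof.** For given $\xi$, the equations in $s$ are linear. So (6.2) is a locally Lipschitz evolution in $t$ as long as $\xi\ne0$, and a priori bounds suffice.

Let $\xi=\lambda e^{i\vartheta}$, and assume that $\bar y(s,t)=\max_{t'\le t}y(s,t')$ is small. Since $\partial_t\vartheta=\Omega+\operatorname{Im}(Ee^{-2i\vartheta})$, we get

$$|\vartheta|\le C\bar y\min(1,\tau),\qquad\tau/2\le\log\lambda\le2\tau .$$

The equations in $s$ become

$$\lambda^2\partial_s\sigma=\sigma\big(\mathsf c_1+O(\bar y^2)\big),\qquad\lambda^2\partial_s(\varsigma,\Omega)=(-\mathsf c_1\varsigma+\mathsf c_2\Omega,\ \mathsf c_1\varsigma)+O(\sigma|\vartheta|).$$

The symmetric part of the matrix with rows $(-1,\frac35)$ and $(1,0)$ has largest eigenvalue below $0.45$. Consequently

$$\partial_s\tau\asymp\min(1,\tau),\qquad\lambda^2\partial_sy\le-\tfrac12y+C\bar y\min(1,\tau).$$

Let $Q(s,t)=\max_{t'\le t}y\exp(C'e^{-\tau})$, with a large absolute constant $C'$. At a maximizing time we have $y=\bar y$, because the weight decreases in time. The $s$-derivative of the weight then absorbs the last term above, and

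$$\partial_sQ\le-\tfrac12e^{-4\tau(s,t)}Q .$$

This proves $y=O(\delta)$ and global existence. Since $\tau(s,t_1)\le1$ for $s\le c\log(1/t_1)$, it also proves the bound on $[0,t_1]$. The remaining claims follow from $\partial_s\tau\asymp\min(1,\tau)$ and $\partial_s\log\sigma\le2e^{-\tau}$. ∎

## 7 A ring under compression

Consider $m$ necklaces that form a closed chain $X_1,\dots,X_{mn}$. Write $d_j=(2+h_j)\nu_j$ with $|\nu_j|=1$, and put

$$q_j=\log\frac1{h_j},\qquad h=\sum_{j=1}^mh_j,\qquad\theta=\max_{j\le m}|\nu_j-\nu_1|,\qquad\mu=h+\frac1n,\qquad\theta_\mu=\mu\log^{1/2}\frac1\mu,$$

$$\omega=\frac{R^2\log n}{4\pi r_*^2},\qquad f_*=\Big(\omega+\frac h{3\pi m}\Big)^{-1}.$$

The radius $r$ of $X_1$ satisfies $r/r_*=1+h/(2m)+O(\theta^2+n^{-2})$.

Let $\mathcal T_k$ be the solid torus of radius $kR$ about the horizontal circle through $X_1$. Let $w$ be the incoming field of the ring, $g$ its Lipschitz constant in $\mathcal T_4$, and $v$ the response. Put

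$$\mathcal B=\operatorname{span}\{e_3,\ e_3\times x,\ (x_1,x_2,-2x_3)\}.$$

Spread a force $F=F_re_r+F_\varphi e_\varphi$ per unit length uniformly over $\mathcal T_2$, and let $G$ be its Stokes field. We define $F$ by requiring that the force distribution $f'$ of $v'=v-G$ annihilates $\mathcal B$.

In this section, $\varepsilon$ denotes quantities that tend to zero with $\mu$ for fixed $m$.

**Proposition 7.1.** *Suppose that at a time $t_3$ the gaps agree up to a factor $2$ and $h\in[ch_0,h_0]$. Suppose that on a subsequent interval of length at most $2T_2$*

$$\theta\le\theta_\mu,\qquad U:=-\frac{w_r(X_1)}r\ge c,\qquad|w(X_1)|\le C,\qquad g\le(1+n|F|)\log^{1/4}\frac1\mu .$$

*Then the following holds on this interval.*

**(a)** *We have $\max q_j\le2\min q_j$, and*

$$F_r=(U+\varepsilon)\frac{R^2f_*}r,\qquad|F|\le CF_r\le\frac C{\log n},\qquad\dot h=-\frac2{3\pi}(U+\varepsilon)\,hf_* .$$

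**(b)** *At distance $\varrho\ge5R$ from the circle, $|\nabla^kv'|\le C_{m,k}\,n^{-2}(1+g+n|F|)\varrho^{-1-k}$.*

**(c)** *For $j\le m$, $\ |\dot X_j-w(X_1)-G(X_1)|\le C|F|+C_m(1+g)/n$.*

**(d)** *Whenever $\theta=\theta_\mu$, the right derivative of $\theta$ is positive.*

**Proof.** We measure lengths in units of $R$, and norms per unit length of the ring. Let $V_j=\dot X_j$ and $V_{j+1}-V_j=\dot h_j\nu_j+\mathsf t_j$ with $\mathsf t_j\perp\nu_j$. With the coefficients of Lemma 3.3, define

$$\mathbf f_j=b_j\dot h_j\nu_j+b_j'\mathsf t_j,\qquad\mathfrak m=|F|+C_m\Big(g+\sum_{j\le m}|V_{j+1}-V_j|\Big).$$

*Step 1: the field.* We choose $\mathcal EV$ to coincide with an element of $\mathcal B$ outside $\mathcal T_2$. Let $\mathsf b\in\mathcal B$ satisfy $\mathsf b(X_1)=v'(X_1)$, and put $\mathfrak m'=\mathfrak m+C_m|v'(X_1)|/n$.

The field $\mathcal EV-w-G-\mathsf b$ vanishes at $X_1$. Cut it off in $\mathcal T_4\setminus\mathcal T_3$ to obtain a divergence-free field $\psi$. The part of $\psi$ coming from $G$ is axisymmetric, so its bounds do not depend on $m$. The field $\tilde v=v'-\psi$ equals $\mathsf b$ in the balls. If $f_G$ is the force density of $G$, then

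$$\|\nabla\tilde v\|^2=\langle f',\tilde v-\mathsf b\rangle-(\nabla\psi,\nabla\tilde v)=-\langle f_G,\tilde v-\mathsf b\rangle-(\nabla\psi,\nabla(\tilde v-\mathsf b)).$$

Poincaré's inequality and (3.4) give $\|\nabla\tilde v\|\le C\mathfrak m'$. By Lemma 3.3, it follows that $\|\nabla v'\|_{L^1(\mathcal T_4)}\le C\mathfrak m'$.

Let $\zeta$ be a divergence-free field with the rotational symmetry of the configuration. Subtract from it the element of $\mathcal B$ that agrees with it at $X_1$, and cut off. This yields

$$|\langle f',\zeta\rangle|\le C_m\mathfrak m'\big(\|\nabla\zeta\|_{L^\infty(\mathcal T_4)}+n^{-1}\|\zeta\|_{L^\infty(\mathcal T_4)}\big),\tag{7.1}$$

with $C$ in place of $C_m$ if $\zeta$ is axisymmetric. Apply (7.1) to the fields of unit axisymmetric forces in $\mathcal T_2$. By reciprocity, the means of the components of $v'$ over $\mathcal T_2$ are at most $C\mathfrak m'$. The same holds for $v'-\mathsf b$ by Poincaré's inequality. Hence

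$$|v'(X_1)|\le C\mathfrak m,\qquad\mathfrak m'\le2\mathfrak m .\tag{7.2}$$

Applying (7.1) to the symmetrized Oseen tensor gives $|\nabla^kv'|\le C_{m,k}\mathfrak m\varrho^{-1-k}$.

*Step 2: the force balance.* In $\mathcal T_3$ we have $u=\mathcal EV+(\tilde v-\mathsf b)$. The force distribution of $v$ annihilates every extension $\mathcal EV'$. Take for $V'$ the motion of a single ball. Lemma 3.3 then gives

$$\mathbf f_j=\mathbf f_1+O_m(\mathfrak m),\qquad j\le m.$$

Let $D=X_{m+1}-X_1$, and write $\mathbf f_1=-fD/|D|+\mathsf f$ with $\mathsf f\perp D$. For $\mathsf b'\in\mathcal B$, test with the compactly supported field $\mathsf b'-\mathcal E(\mathsf b'(X_j))_j$. This gives

$$rF_r=f+O_m(\mathfrak m),\qquad r|F_\varphi|\le|\mathsf f|+O_m(\mathfrak m).$$

Let $\Omega=\dot\varphi(X_1)$. The field of a line force and (7.2) give

$$\dot r/r=-U+(1+\varepsilon)\omega f+O_m(\mathfrak m/n),\qquad|\Omega|\le C+C\omega|\mathsf f|+O_m(\mathfrak m/n).\tag{7.3}$$

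Moreover,

$$b_j\dot h_j=-f+O(\theta|\mathsf f|+\theta^2|f|)+O_m(\mathfrak m),\qquad b_j'\mathsf t_j=\mathsf f+O(\theta|\mathbf f_1|)+O_m(\mathfrak m),\tag{7.4}$$

$$\sum_{j\le m}(\dot h_j\nu_j+\mathsf t_j)=(\dot r/r)D+\Omega\,e_3\times D .\tag{7.5}$$

*Step 3: solving these relations.* Let $q=\max q_j$. We work as long as $q\le2\min q_j$ and $q\le c'f_*$, for a small constant $c'$. Note that $q_j\ge\log(1/\mu)$, $qh=\varepsilon$ and $\mu f_*\ge1$. The part of (7.5) orthogonal to $D$ yields

$$|\mathsf f|\le C(q|\Omega|+\theta|f|)+C_m\mathfrak m,\qquad|\mathsf t_j|\le C|\Omega|+C_m(\theta|f|+\mathfrak m)/q .\tag{7.6}$$

Put $\mathcal N=1+|\Omega|+|f|/f_*$. Insert the bounds for $F$, $\dot h_j$ and $\mathsf t_j$ into the definition of $\mathfrak m$, and use the hypothesis on $g$. After absorption,

$$\mathfrak m\le C_m\,\mu f_*\,\mathcal N\log^{1/4}(1/\mu).$$

In particular $\mathfrak m\le\varepsilon\theta_\mu f_*\mathcal N$. Since $\mu f_*/n\le C_m/\log n$, also $\mathfrak m/n\le\varepsilon\mathcal N$. By (7.3) and (7.6), $|\Omega|\le C+\varepsilon\mathcal N$. Since $\theta^2f_*/q\le\mu^2f_*=\varepsilon$, the part of (7.5) parallel to $D$ reads

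$$-U+\omega f=-\frac{hf}{3\pi m}+\varepsilon\mathcal N.$$

Therefore

$$f=(U+\varepsilon)f_*,\qquad|\Omega|\le C,\qquad\dot q_j=\tfrac2{3\pi}(U+\varepsilon)f_* .$$

It follows that $q_j/q_1$ is as close to $1$ as we wish if $h_0$ is small, and that $\omega q\le CT_2+o(1)$. Thus both working assumptions persist, and (a) is proved.

We also obtain $|V_{j+1}-V_j|\le C_m(1+g+|F|q^{-1/2})$, so that $\mathfrak m\le2|F|+C_m(1+g)$. With Step 1, this gives (b) and (c) in the original units.

*Step 4: instability.* By (7.4) and the expansion of $b$,

$$|\dot q_j-\dot q_1|\le C\theta_\mu f_*+Cf_*\max_kq_kh_k .$$

The last term has a bounded time integral by (a). The product $\theta_\mu f_*$ is large, and it increases in time because $h$ decreases. Hence $|q_j-q_1|\le C+CT_2\theta_\mu f_*$. Put $\beta_j=(2+h_j)b_j'$, so that $\beta_j\dot\nu_j=b_j'\mathsf t_j$. The last bound, the smallness of $|q_j-q_1|/q$ and (7.6) give

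$$|\beta_j-\beta_1|\,|\dot\nu_1|\le\tfrac14f\theta_\mu$$

for small $T_2$ and $h_0$. Suppose that $|\nu_j-\nu_1|=\theta_\mu$. Since $b_j'\mathsf t_j=\mathbf f_j-(\mathbf f_j\cdot\nu_j)\nu_j$,

$$(b_j'\mathsf t_j-b_1'\mathsf t_1)\cdot(\nu_j-\nu_1)=-\tfrac12(\mathbf f_j\cdot\nu_j+\mathbf f_1\cdot\nu_1)\theta_\mu^2+O_m(\mathfrak m\theta_\mu)=(1+\varepsilon)f\theta_\mu^2 .$$

Thus $\beta_j(\dot\nu_j-\dot\nu_1)\cdot(\nu_j-\nu_1)\ge\frac12f\theta_\mu^2>0$, which is (d). ∎

For $\theta\ll\theta_\mu$ we need a second estimate, but only in the periodic problem.

**Lemma 7.2.** *Consider a periodic chain with $h\le h_0$, $\theta$ small and $\max q_j\le2\min q_j$. Let the incoming field be $Ax+w'$, where $A=\operatorname{diag}(A_\perp,A_{33})$ is bounded and $w'$ is periodic. Then*

$$|\dot\theta|\le\frac{C_m\theta}{h\log(1/h)}+C_m\|\nabla w'\|_\infty .$$

**Proof.** Constants may depend on $m$. The response to $w'$ has energy at most $C\|\nabla w'\|_\infty^2$, as one sees by giving all balls the same velocity. By linearity we may thus assume $w'=0$.

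Describe a virtual motion by $\mathsf y=(\dot h_j,V_{j,\perp},\mathring A)$, where $\mathring A$ is the traceless part of $A_\perp$ and $V_{1,\perp}=0$. These data determine $\dot\Pi$, and hence $A$. Let $\mathcal D(\mathsf y)$ be the least energy per period. By Lemma 3.3,

$$\mathcal D(\mathsf y)\asymp\|\mathsf y\|^2:=\sum_j\dot h_j^2/h_j+q|V_\perp|^2+|\mathring A|^2 .$$

Let $\mathcal D^0$ be this form for the straight chain with the same gaps. We claim that

$$|\mathcal D(\mathsf y)-\mathcal D^0(\mathsf y)|\le C\theta\|\mathsf y\|^2.\tag{7.7}$$

Rotate a neighborhood of each contact rigidly, and interpolate between the two rotations on each sphere. This gives a diffeomorphism of the period cells which maps balls to balls, is an isometry near the contacts, and is affine away from the chain. Its gradient is $C\theta$-close to $I$ in $C^1$. Its Piola transform identifies the divergence-free fields that vanish in the balls, and changes their gradients by a relative amount $C\theta$. Near the contacts the two extensions $\mathcal EV$ are rotated copies of each other, except that $\mathsf t_j$ changes by $O(\theta|V_{j+1}-V_j|)$. Elsewhere they differ by the same order. Hence their gradients differ by at most $C\theta\|\mathsf y\|$ in $L^2$, and (7.7) follows.

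The true motion minimizes $\mathcal D$ for given $\mathring A$ and $\dot\Pi$. Use the competitor with $\dot h_j$ proportional to $h_j$ and $V_\perp=0$. It shows that $\|\mathsf y\|^2\le C/h$, and that the Lagrange multiplier of $\dot\Pi$ is $O(1/h)$.

Now test with $(0,V_\perp,0)$. This changes $\dot\Pi$ by $O(\theta|V_\perp|)$. By the half-turn symmetry of the straight chain, it is $\mathcal D^0$-orthogonal to the other components. Polarizing (7.7), we find

$$q|V_\perp|^2\le C\theta\big(h^{-1}+\sqrt{q/h}\,\big)|V_\perp| .$$

Since $|\dot h_j|\le C$ and $|\dot\theta|\le C(|V_\perp|+\theta)$, the lemma follows. ∎

## 8 The coupled system

### 8.1 The initial configuration

Let $P=\lfloor\kappa\log n\rfloor$, and choose $P$ equally spaced points on $\Sigma$. Let $\bar x_a(t)=(\bar r_a,\bar z_a)$ be the trajectories of the azimuthal average of $\bar u_c$ that reach these points at time $T_1$. Device $a$ is built around $\bar x_a(0)$.

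Its *core* consists of the ring and the auxiliary necklaces. It is the initial configuration of Proposition 5.1 with $K=2\bar r_a(0)/r_*$ and a parameter $\mathbf p^a$. We scale it by $2\pi\bar r_a(0)/n$ and bend it around the circle $\bar x_a(0)$, so that the coordinates $1,2,3$ become $r,z,\varphi$.

Solve (6.2) with the averaged gradient of $\bar u_c$ along $\bar x_a$ as datum, and let $S_a$ be given by Lemma 6.1. Let $A_a(t)$ be this gradient with its traceless meridional part replaced by the solution at $s=S_a$. Put

$$k_1=\lfloor\tfrac14\log n\rfloor,\qquad k_0=\lceil e^{-S_a/\eta}k_1\rceil,\qquad\lambda_k=e^k/n .$$

For $k_0\le k\le k_1$, generation $k$ of the *amplifier* fills the square of side $\beta\lambda_k$ centered at $\bar x_a(0)+\lambda_ke_z$ with a square lattice of necklaces. The lattice spacing $\ell_k$ is defined by

$$\frac{5nR^3}{3\pi\bar r_a(0)}\,\frac{\beta^2}{\ell_k^2}=\frac\eta k.\tag{8.1}$$

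Thus $\ell_k$ is of order $\sqrt{\log n}/n$, and $n^{-1+\gamma}\le\lambda_k\le n^{-3/4}$ for some $\gamma>0$ independent of $n$ and $a$. The *parcel* of an amplifier necklace is the solid torus over its lattice cell, transported by $u$. Amplifier and auxiliary necklaces are called *satellites*.

The devices contain $O(n^{3/2})$ particles in total. All initial distances are at least $c/n$, with $c$ independent of $m$.

### 8.2 Admissible solutions

Fix $t_2>0$, independent of $m$, such that $\bar r_a(t_2)\ge\frac34\bar r_a(0)$ for all $a$. Put $t_3=T_1-ch_0/m$. Let $\mathsf a_a(t)$ be the $zz$-entry of $A_a(t)$, and define

$$\varrho_a=\exp\Big(0.9\int_{t_1}^{t_2}\mathsf a_a\Big),\qquad\mathsf d_a(t)=m^{-17/2}\exp\Big(-\frac32\int_{t_1}^t\mathsf a_a-C_m'(t-t_2)_+\Big),$$

with a large constant $C_m'$. By Lemma 6.1, $\varrho_a\to\infty$ as $t_1\to0$, and $\mathsf d_a\ge\varrho_a^{-5/3}/C_m$ on $[t_1,t_3]$.

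A solution is *admissible up to time $t$* if, until that time, each ring satisfies

$$\mathsf d:=\max_{j\le m}|d_j-d_1|\le\mathsf d_a\quad\text{on }[t_1,t_3],\tag{T1}$$

$$\theta\le\min\{\mathsf d_a(t_3)\mu^{1/2},\ \theta_\mu\}\quad\text{from time }t_3\text{ on}.\tag{T2}$$

**Proposition 8.1.** *For all parameters $\mathbf p^a$, the rescaled cores at time $t_1$ are as close as we wish to the final states of Proposition 5.1. If the solution is admissible up to time $t\le T$, then the following holds.*

1. *If equality holds at time $t$ in (T2), or in (T1) with $t<t_3$, then that condition is violated immediately afterwards.*
2. *We have $\mathsf w=o(1)$ before $T_1-n^{-1/3}$, and $\mathsf w\le C\kappa$ afterwards.*
3. *After $T_1+n^{-1/5}$, the rings lie near $\Sigma$, their particles have radial velocities $o(1)$, and their heights satisfy $|z_a-z_b|\ge c|a-b|/P$.*

**Proof.** Let $x_a$ be the position of the first necklace of ring $a$. Let $F_a$ be its line force, with $F_a=0$ before $t_3$. Put

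$$W(x)=1+\sum_b\frac{|F_b|}{|x-x_b|+1/n},\qquad D=\log^{1/10}n .$$

We use a continuity argument. We assume the following, and recover each assumption with room to spare.

* **(B1)** Distances within an amplifier have changed by at most a factor $D$, and the meridional diameters of the parcels have grown by at most this factor.
* **(B2)** The devices lie in $\mathcal U(t)$. Each amplifier has distance at least $n^{-1+\gamma/2}$ from its core. Different devices have distance at least $n^{-1/100}$, and device $a$ has distance at least $c|a-b|/P$ from ring $b$.
* **(B3)** Until $t_2$, each core satisfies the hypotheses of Lemma 3.1. On $[t_2,t_3]$ each ring does, with $J=C_m$. After $t_2$, the auxiliary necklaces have distance at least $\varrho_a/n$ from their ring.
* **(B4)** After $t_3$, the hypotheses of Proposition 7.1 hold.

*Step 1: sums over an amplifier.* For a necklace $i$ of generation $k$, put $\Theta_i=\Theta(k)=(k_1/k)^{\Gamma\eta}$, where $\Gamma$ is a large multiple of $\beta^{-2}$. Then $1\le\Theta_i\le C_1$. We claim that, within one amplifier,

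$$nR^3\sum_{j\ne i}\frac{\Theta_j}{|x_i-x_j|^2}\le C\beta^{-2}\big(\eta+\Gamma^{-1}\big)\Theta_i .\tag{8.2}$$

By (B1), the generations below $k$ contribute $O(D^2/\log n)$. By packing, the necklaces within distance $D^2\ell_k$ contribute $O(D^2\log D/\log n)$. Both terms tend to zero.

The parcels are disjoint and keep their volume. Hence, for $\varrho\ge D^2\ell_k$, at most $C\varrho^2/\ell_{k'}^2$ necklaces of generation at least $k'$ lie within distance $\varrho$ of $x_i$. Let $J=\lceil\log\log n\rceil$. Among the remaining necklaces, those at distance about $e^l/n$ have generation at least $k'=\max(k,l-J)$. By (8.1), they contribute at most $C\beta^{-2}\eta\,\Theta(k')/k'$. Summing over $l$ proves (8.2).

The same count shows that the generations up to $k+J$ contribute only $C_1\eta$. Applying (8.2) at the necklace nearest to an arbitrary point $x$ gives

$$nR^3\sum_j(|x-x_j|+1/n)^{-2}\le C_1 .\tag{8.3}$$

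Both estimates remain valid, with other constants, if the factor $W(x_j)/W(x)$ is inserted, where $x=x_i$ in (8.2). To see this, fix a ring $b$ and let $\varrho=|x-x_b|$. Only necklaces with $|x_j-x_b|<\varrho/2$ need attention. Their mutual distances and their distances from $x_b$ are much larger than $1/n$. By packing, they satisfy

$$\sum_jn^{-2}\varrho^{-2}|x_j-x_b|^{-1}=o(1)/\varrho .$$

*Step 2: a Lipschitz estimate.* The fields $u_i^0$ of all device particles together have $W^{1,\infty}$ norm $O(n^{-1/2})$. The fields $G_b$ together have gradient at most $C_mW$. Everything else generated by the devices is a dipole field, as in Lemma 3.1 or Proposition 7.1(b). After $t_2$, we treat the two auxiliary necklaces as one group when they are within $1/n$ of each other, and separately otherwise.

Let $M$ be the largest value of $g_j/(\Theta_jW(x_j))$ over all amplifier necklaces. Let $M'$ be the largest value of $g/W$ over the groups in the cores. We have $W(x')\le(1+n|x-x'|)W(x)$. So in this weighted norm, a group at distance $\varrho$ acts with a factor $O(1/(n\varrho))$. By (B2), the dipole interactions between different devices, and those from a core to its amplifier, have factors $o(1)$. By (B3), the factor between a ring and its auxiliary necklaces is small. With Step 1 we obtain

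$$M\le C_m+\tfrac12M+o(1)M',\qquad M'\le C_1(1+M)+\tfrac12M' .$$

The feedback through the cloud is absorbed in the same way, because the dipole fields there are of size $o(1)(1+M+M')$. Thus $g\le C_1W$ for all groups, and $\mathsf w\le C\sum_b|F_b|+o(1)$.

Each dipole field has increments bounded by $|x-x'|+1/n$ times the sum of its gradient bounds at the two endpoints. The same is true for $G_b$. By the weighted form of (8.3),

$$|u(x)-u(x')|\le C_1(|x-x'|+1/n)\big(W(x)+W(x')\big)\tag{8.4}$$

for centers of satellites and for points of parcels. By symmetry, this also holds for meridional components and meridional distances.

*Step 3: the amplifier.* As long as all rings have $h\ge n^{-1/2}$, Proposition 7.1 gives $|F_a|\le C_mn^{-3/2}$. Hence $W\le2$ and $\mathsf w\le1/n$. An amplifier generates velocities of size at most $C_1n^{-3/4}$. By (4.2), $|x_a-\bar x_a|\le C_1n^{-3/4}$. So this regime lasts at least until $t_-=T_1-n^{-1/3}$. During it, (8.4) bounds the distortions in (B1) and (B2) by $C_1$.

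Fix a device. Let $A^k$ be the gradient at $x_a$ of the field generated by the cloud and by the generations above $k$. Consider a necklace $j$ of generation $k$. The gradient generated by the generations above $k+J$ varies by $o(1)$ between $x_a$ and $x_j$. The remaining generations contribute $O(C_1\eta)$ by Step 1. Those below $k-J$ generate velocities $o(\lambda_k)$. Therefore the incoming gradient of necklace $j$ is $A^k+O(C_1\eta)$, and

$$\dot x_j-\dot x_a=A^k(x_j-x_a)+O(C_1\eta\lambda_k).$$

Put $\xi_j=(\bar r_a(t)/\bar r_a(0))^{1/2}(x_j-x_a)/\lambda_k$. This normalization removes the meridional trace and compensates the change of line density. By (6.1) and (8.1), $A^{k-1}-A^k$ equals $\eta/k$ times the right side of the $s$-equations in (6.2), averaged over the $\xi_j$, up to an error $O(C_1\eta^2/k)$.

This is a consistent discretization of (6.2), with step $\eta/k$, total length $S_a+o(1)$ and initial values $\xi_j(0)=1+O(\beta)$. The off-diagonal azimuthal entries obey a separate linear recursion with data $o(1)$. We apply Gronwall's inequality first in $k$ and then in $t$. Its constants depend only on the solution of (6.2). It follows that on $[0,t_-]$ the incoming gradient of the core is

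$$A_a(t)+o_*(1),\tag{8.5}$$

where $o_*(1)$ is arbitrarily small for suitable $\beta,\eta,n$. The amplifier stays in a narrow cone about the vertical line through $x_a$.

*Step 4: the core before $t_-$.* By (8.5) and Lemma 3.2, we may use the periodic problem, with errors $o_*(1)$, while the relevant gaps are bounded below.

On $[0,t_1]$ use the time $\tau=\int\sigma$. By Lemma 6.1, the incoming gradient converges to $\operatorname{diag}(-1,1,0)$ in $L^1(0,L)$ as $t_1\to0$. This proves the first assertion of the proposition.

At all times,

$$A_a=\operatorname{diag}(-\sigma+\tfrac\alpha4,\ \sigma+\tfrac\alpha4,\ -\tfrac\alpha2)+O(\delta\sigma),\qquad\sigma\ge(\tfrac34-O(\delta))\alpha .$$

Thus $|A_a|\le1.01\,\mathsf a_a$. On $[t_1,t_2]$, the offsets in Proposition 5.1(3) stay in the cone $|x_1|\le|x_2|/2$ and grow at a rate of at least $0.9\,\mathsf a_a$. By (3.3),

$$|\dot{\mathsf d}|\le1.1\,\mathsf a_a\mathsf d+C\mathsf a_am^{-9}\exp\Big(-1.8\int_{t_1}^t\mathsf a_a\Big)+o_*(1).$$

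If $\mathsf d=\mathsf d_a$, this is smaller than $|\dot{\mathsf d}_a|$.

After $t_2$, the matrix $A_a$ is bounded. The auxiliary necklaces stay in the cone and keep moving away from the ring. Their field at the ring has gradient at most $C_m\varrho_a^{-2}$, which is much smaller than $\mathsf d_a(t_3)$ if $t_1$ is small. A regular straight chain in the field $A_ax$ remains regular and straight. Lipschitz dependence on the positions therefore gives, on $[t_2,t_3]$,

$$|\dot{\mathsf d}|\le C_m(\mathsf d+\varrho_a^{-2})+o_*(1).$$

This again is smaller than $|\dot{\mathsf d}_a|$ if $\mathsf d=\mathsf d_a$ and $C_m'$ is large.

At $t_3$ the gaps are nearly equal and $h\asymp h_0$. On $[t_3,t_-]$ we have $g\le C$, so the hypotheses of Proposition 7.1 hold. The first bound in (T2) is the smaller one only while $\mu$ exceeds a positive number independent of $\beta,\eta,n$. It decreases at a relative rate of at least $c/h$. By Lemma 7.2, $\theta$ cannot decrease that fast when equality holds. For the second bound in (T2), use Proposition 7.1(d) and the fact that $\theta_\mu$ decreases. This proves assertion 1.

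*Step 5: the wake.* After $t_-$ we have $\mu\le n^{-1/4}$. By (B2), the other rings contribute at most $C\log\log n$ to $W$ and at most $C\kappa$ to the velocity at device $a$. By Step 2, the core satisfies

$$g\le C_mn|F_a|+C_1\log\log n ,$$

and all dipole fields have size $o(1)$. This recovers (B4).

Let $x$ be a satellite of ring $a$ at distance $\varrho\le n^{-1/4}$. The meridional part of $G_a(x)$ is $\frac{F_{a,r}}{4\pi}\log(1/\varrho)\,e_r+O(|F_a|)$. By Proposition 7.1 and (8.3),

$$
\begin{aligned}
\dot x-\dot x_a={}&-\frac{F_{a,r}}{4\pi}\log(n\varrho)\,e_r\\
&+O\big(C_m|F_a|+C_1|F_a|\min(1,n^{1-\gamma/2}\varrho)+C_1\varrho\log\log n\big).
\end{aligned}\tag{8.6}
$$

The middle error is the response of the amplifier to ring $a$. Its gradient is at most $C_1|F_a|n^{1-\gamma/2}$ by (B2). Its size is at most $C_1|F_a|$ by (8.3) and the Cauchy–Schwarz inequality.

Let $t_a$ be the time at which $h=\omega$. By Proposition 7.1(a), $t_a\le T_1+C_mn^{-1/3}$ and $\int^{t_a}|F_a|\le C_mn^{-2}\log n$. Hence the offsets of the satellites change by a relative amount $o(1)$ on $[t_-,t_a]$.

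After $t_a$ we have $F_{a,r}\asymp1/\log n$ and $r_a=r_*+O(1/n)$. The first term in (8.6) now dominates, since $n\varrho\ge\varrho_a$ and $t_1$ is small. So each satellite, starting from the vertical cone, moves almost horizontally inwards. Its distance from the ring is comparable to its distance at $t_a$ plus the radial distance it has travelled. This recovers (B3).

Once $\varrho\ge\frac12n^{-1/4}$, the field $G_a$ cancels at most a third of the inward ambient velocity, by Proposition 7.1(a). From then on the satellite has $\dot r\le-c$ and speed at most $C$, because $T_2$ and $\kappa$ are small.

Thus satellites do not return to the cylinder $r=r_*$. They move in inward cones whose opening is independent of $m$. This recovers their distances from the other rings in (B2), provided the rings keep their spacing. Along a satellite,

$$\int_{t_a}^T\frac{|F_a|}\varrho\,dt\le C\int_{c\varrho(t_a)}^{C}\frac{d\varrho}{\varrho\log(n\varrho)} .$$

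This is at most $C\log(2/\gamma)$ for amplifier necklaces, and at most $C\log\log n$ for auxiliary necklaces. The other rings contribute to $W$ at most $C\log\log n$, and at most $C\log(2/(t-T_1))$ after $T_1+n^{-1/5}$. Their time integral is therefore bounded.

By (8.4), the distortions in (B1) are bounded independently of $n$. The distances between satellites that occur in (B2) change by at most a power of $\log n$. Both assumptions are improved.

*Step 6: the spacing of the rings.* Up to $T_1+n^{-1/5}$, the rings follow the trajectories $\bar x_a$ up to $o(1/P)$. Afterwards the dipole fields of the satellites and of the other rings are smaller at ring $a$ than a negative power of $n$.

On the cylinder $r=r_*$, a unit radial line force generates at height difference $\zeta$ the vertical velocity

$$\mathcal H(\zeta)=\frac{r_*^2}{8\pi}\int_0^{2\pi}\frac{\zeta(\cos\varphi-1)\,d\varphi}{(\zeta^2+2r_*^2(1-\cos\varphi))^{3/2}},\qquad|\mathcal H'(\zeta)|\le C\log\frac2{|\zeta|}.$$

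Azimuthal forces generate no vertical velocity. Hence Proposition 7.1(c) yields

$$|\dot z_{a+1}-\dot z_a|\le C|z_{a+1}-z_a|+\frac C{\log n},$$

with $C$ independent of $m$. For small $T_2$ the spacings change by less than a factor $2$. This closes the continuity argument.

Assertion 2 follows from Steps 2 and 3, since $\sum_b|F_b|\le C\kappa$. After $T_1+n^{-1/5}$ we have $h\ll\omega$. Then the radial components of $G(X_1)$ and $w(X_1)$ cancel up to $o(1)$, by Proposition 7.1(a). Together with Proposition 7.1(c), this proves assertion 3. ∎

## 9 Failure of the macroscopic equation

### 9.1 Selection of the initial data

**Lemma 9.1.** *For some $\mathbf p=(\mathbf p^a)_{a\le P}$, the solution is admissible up to time $T$.*

**Proof.** For each ring consider the $3(m-1)$ numbers

$$\frac{x_j(t)-x_1(t)}R\in\mathbb R^2,\qquad(h_j-h_1)(\min(t,t_3)),\qquad2\le j\le m,$$

where $x_j$ is the meridional position of $X_j$. Together they define a continuous map $\mathcal P(t,\mathbf p)$ into a space of the same dimension as $\mathbf p$. Let $\mathcal Z$ be the set of its zeros $(t,\mathbf p)$ with $t\in[t_1,T]$ for which the solution is admissible up to time $t$.

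At a point of $\mathcal Z$, the centers of each ring lie on a horizontal circle. So $\theta\le C/n$, and $\mathsf d\le C/n$ if $t\le t_3$. Thus the admissibility inequalities are strict at time $t$. If $t>t_3$, the gaps were equal at time $t_3$, and (T2) gives $\mathsf d\le3\theta<\mathsf d_a(t_3)$ there. All other inequalities at earlier times are strict by Proposition 8.1(1).

Hence $\mathcal Z$ is compact and relatively open in the zero set of $\mathcal P$. By (T1) at time $t_1$, it stays away from the boundary of the parameter set. By homotopy invariance, the local Brouwer degree of $\mathcal P(t,\cdot)$ around the time slice of $\mathcal Z$ does not depend on $t$.

By Propositions 5.1 and 8.1, $\mathcal P(t_1,\cdot)$ is uniformly close to a product of maps, each of which has a single nondegenerate zero at $\mathbf p^a=0$. So all zeros of $\mathcal P(t_1,\cdot)$ are admissible, and the degree is $\pm1$. The slice of $\mathcal Z$ at time $T$ is therefore not empty. ∎

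### 9.2 The lag of the center of mass

**Proof of Theorem 2.1.** Take the initial data from Lemma 9.1. Their asserted properties were verified in Sections 4.2 and 8.1, and Proposition 3.4 excludes collisions. The statement about deleting particles is (4.1) with $\mathsf w=0$. It remains to prove (2.1).

Testing (1.1) with $u$ and using the projection property gives

$$-\frac d{dt}\int x_3\,d\rho_N=\|\nabla u\|^2=\|\nabla u^0\|^2-\|\nabla(u^0-u)\|^2 .\tag{9.1}$$

For the macroscopic solution, $-\frac d{dt}\int x_3\rho=\|\nabla u_*\|^2$.

We first estimate $\|\nabla u^0\|$. Since $\|\nabla u_i^0\|\le CN^{-1}R^{-1/2}$, the $O(n^{3/2})$ device particles contribute $o(1)$. For the cloud, $\|\nabla u^0\|^2$ is, up to $o(1)$, a double Riemann sum of the Oseen tensor, and this sum is Lipschitz in $Y$. By (4.1) and Proposition 8.1(2),

$$\big|\|\nabla u^0\|^2-\|\nabla u_*\|^2\big|\le C\phi+C\kappa(t-T_1)_++o(1).\tag{9.2}$$

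Now let $t\ge T_1+n^{-1/5}$. Distribute the force $e_r(X_i)/(mn)$ uniformly over each ball of each ring, and call the resulting density $\mathfrak f$. By Proposition 8.1(3), $\langle\mathfrak f,u\rangle=o(P)$. Near $\Sigma$ the field $u^0$ is close to $u_*$, which points inwards, so $\langle\mathfrak f,u^0\rangle\le-cP$. Moreover,

$$\|\mathfrak f\|_{\dot H^{-1}}^2\le C\sum_{a,b}\log\frac2{|z_a-z_b|+R}\le C(P\log n+P^2).$$

Consequently

$$\|\nabla(u^0-u)\|^2\ge\frac{cP}{\log n+P}\ge c\kappa .\tag{9.3}$$

Integrating (9.1) and using (9.2) and (9.3), we obtain

$$\int x_3\,d\rho_N(T)-\int x_3\,\rho(T)\ \ge\ c\kappa T_2-C\kappa T_2^2-C\phi_m-o(1).$$

The constants are independent of $T_2$, $\kappa$ and $m$. Choose $T_2\le c/(4C)$, and keep only those $m$ with $C\phi_m\le c\kappa T_2/4$. Then (2.1) holds with $c_1=c\kappa T_2/2$. ∎

## References

[BB98] M. Bellieud, G. Bouchitté, *Homogenization of elliptic problems in a fiber reinforced structure. Non local effects*, Ann. Scuola Norm. Sup. Pisa 26 (1998).

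[BL15] J. Bourgain, D. Li, *Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces*, Invent. Math. 201 (2015).

[Che93] J.-Y. Chemin, *Persistance de structures géométriques dans les fluides incompressibles bidimensionnels*, Ann. Sci. École Norm. Sup. 26 (1993).

[Due23] M. Duerinckx, *Semi-dilute rheology of particle suspensions: derivation of Doi-type models*, arXiv:2302.01466.

[GH21] D. Gérard-Varet, R. M. Höfer, *Mild assumptions for the derivation of Einstein's effective viscosity formula*, Comm. Partial Differential Equations 46 (2021).

[HiS23] M. Hillairet, L. Sabbagh, *Global solutions to coupled (Navier-)Stokes Newton systems in $\mathbb R^3$*, Asymptot. Anal. 132 (2023).

[HT09] M. Hillairet, T. Takahashi, *Collisions in three-dimensional fluid structure interaction problems*, SIAM J. Math. Anal. 40 (2009).

[HW20] M. Hillairet, D. Wu, *Effective viscosity of a polydispersed suspension*, J. Math. Pures Appl. 138 (2020).

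[Höf18] R. M. Höfer, *Sedimentation of inertialess particles in Stokes flows*, Comm. Math. Phys. 360 (2018). Section numbers refer to arXiv:1610.03748.

[Höf21] R. M. Höfer, *Convergence of the method of reflections for particle suspensions in Stokes flows*, J. Differential Equations 297 (2021).

[HMS24] R. M. Höfer, A. Mecherbet, R. Schubert, *Non-existence of mean-field models for particle orientations in suspensions*, J. Nonlinear Sci. 34 (2024).

[HS21] R. M. Höfer, R. Schubert, *The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction*, Ann. Inst. H. Poincaré C 38 (2021).

[JO04] P.-E. Jabin, F. Otto, *Identification of the dilute regime in particle sedimentation*, Comm. Math. Phys. 250 (2004).

[Mec19] A. Mecherbet, *Sedimentation of particles in Stokes flow*, Kinet. Relat. Models 12 (2019).

[MS22] A. Mecherbet, F. Sueur, *A few remarks on the transport-Stokes system*, arXiv:2209.11637.

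[Waż47] T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947).
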